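\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{pbm}[thm]{Problem}
\newtheorem{qst}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\I}{\infty}

\title[]{Rokhlin towers and fixed points for direct limits of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the group $\SU(\I)$, with its inductive limit topology, is not extremely amenable, answering a
question of Pestov. More generally, no non-trivial direct limit of a sequence of compact groups is extremely
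amenable. The actions we construct are assembled from Rokhlin towers with solvable stabilizers, whose number can be
bounded in terms of the acting compact Lie group alone. Stabilizers cannot be avoided: every $p$-toral subgroup of
$\SU(\I)$ has a fixed point in every compact $\SU(\I)$-space. Hence Veech's theorem on free actions does not extend
to $k_\omega$-groups, which answers a second question of Pestov.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Whether a topological group can act on a compact space without fixed points is among the first questions of
topological dynamics. For locally compact groups the answer is as positive as it could be, since Veech \cite{Ve}
showed that all of them admit \emph{free} actions on compact spaces. Larger groups may behave in the opposite way. A
topological group is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff
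space has a fixed point. The first examples are due to Herer and Christensen \cite{HC}.

The main source of natural examples is the work of Gromov and Milman \cite{GM}. They consider groups containing an
increasing sequence of compact subgroups with dense union, and deduce extreme amenability from concentration of the
Haar measures. The model case is
\[\SU(\I)=\bigcup_{n\geq 1}\SU(n),\]
which is extremely amenable for the strong operator topology and for the Hilbert--Schmidt metric. See \cite{GP} for
many further examples. Concentration is not the only mechanism: Farah and Solecki \cite{FS} and Sabok \cite{Sa}
obtained extreme amenability from Borsuk--Ulam theorems.

The finest topology on $\SU(\I)$ that induces the usual one on each $\SU(n)$ is the inductive limit topology. It
makes $\SU(\I)$ a $k_\omega$-group, that is, a topological group which is the inductive limit of a sequence of compact
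subsets. Neither Veech's theorem nor the results above decide how this group behaves. In his 2005 list of problems,
Pestov asked whether it is extremely amenable (Question 19 in \cite{Pe}), and whether every $k_\omega$-group acts
freely on some compact space (Question 4 in \cite{Pe}). To our knowledge, both questions have remained open.

We answer both in the negative, using the same group. We construct an action of $\SU(\I)$ on a compact metrizable
space in which not even $\SU(2)$ has a fixed point (Corollary \ref{cor:SU}). We also show that each element of
$\SU(\I)$ has a fixed point in every action on a non-empty compact space (Corollary \ref{cor:nofree}). The first result is an
instance of a general one: a non-trivial direct limit of a sequence of compact groups is never extremely amenable
(Theorem \ref{thm:notEA}).

Our approach can be phrased in terms of Gardella's theory of Rokhlin dimension for compact group actions \cite{Ga}, which extends that
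of Hirshberg, Winter and Zacharias \cite{HWZ}. There, a free action of a compact Lie group $G$ is described by finitely
many towers, each a copy of $G$, glued by a partition of unity. Finiteness of the number of towers survives restriction
to a closed subgroup (Theorem 3.10 in \cite{Ga}), but the number may grow. To obtain an action of a union
$G_1\subseteq G_2\subseteq\cdots$, one would like to restrict from $G_m$ to $G_n$ with a bound which is independent of $m$.
We achieve this by allowing the towers to be homogeneous spaces $G/K$ with $K$ solvable. The number of
such towers that an action requires turns out to be bounded by a constant depending only on $G$
(Corollary \ref{cor:uniform}). Restriction can then be iterated infinitely often at no cost.

The topological tools have a long history. Equivariant self-maps of spheres of degree zero were used to produce
fixed point free actions on Euclidean spaces by Conner and Floyd \cite{CF}, and by Hsiang and Hsiang \cite{HH} for
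connected non-abelian groups. Oliver \cite{Ol} constructed actions on disks with prescribed isotropy, for families of
subgroups that are closed under solvable extensions. Such families correspond to idempotents in tom Dieck's Burnside
ring \cite{tD}. The material of Section 3 belongs to this circle of ideas, and we claim no originality for its method.
We give complete proofs in the form that we need. The same phenomenon underlies the failure of Borsuk--Ulam theorems in
\cite{Ba}, and of a topological version of Dvoretzky's theorem in \cite{BIT}. Recently, Chirvasitu and D\k{a}browski
\cite{CD} combined null-homotopic equivariant maps along an inverse system of finite groups to disprove a conjecture of
Baum, D\k{a}browski and Hajac. Our contribution is to apply these tools to direct limits, which gives the results of
Section 4.

Here is an outline. Section 2 fixes notation and recalls a consequence of the Thom isomorphism in equivariant
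$K$-theory. In Section 3 we show that every compact group has a universal compact space with prosolvable stabilizers
(Theorems \ref{thm:universal} and \ref{thm:compact}). In Section 4 we pass to direct limits and answer the two
questions. The answer to the second one relies on the solution of the Sullivan conjecture and on a theorem of McGibbon.
Section 5 lists some problems that we leave open.

\section{Notation and preliminaries}

All spaces and groups are Hausdorff, and all maps and actions are continuous. A \emph{$G$-map} is an equivariant map, and
a \emph{$G$-flow} is a non-empty compact $G$-space. We write $G_y$ for the stabilizer of a point $y$, and $Y^K$ for the set of
points of $Y$ fixed by a subgroup $K$. The identity component of $G$ is $G^0$, and $\Z_n$ is the cyclic group of order $n$.
If $K$ is a closed subgroup of $G$, then $N(K)$ is its normalizer and $W(K)=N(K)/K$.

Representations are finite dimensional, complex and unitary. For a representation $V$, we denote its unit sphere by
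$S(V)$ and its one point compactification by $S^V$.

\subsection{Direct limits}

\begin{df}\label{df:limit}
Let $G_1\subseteq G_2\subseteq\cdots$ be compact groups, each a closed subgroup of the next. Their \emph{direct limit} is the
group $G=\bigcup_n G_n$, in which a set is open if and only if its intersection with each $G_n$ is open in $G_n$.
\end{df}

This is a Hausdorff topological group (see \cite{TSH}), and each of its compact subsets is contained in some $G_n$. The groups
$\SU(\I)$, $\SO(\I)$ and $\Sp(\I)$ are formed from the standard inclusions, and will always carry this topology.

\begin{lemma}\label{lem:limit}
Let $G=\bigcup_n G_n$ be as in Definition \ref{df:limit}. For each $n$, let $X_n$ be a $G_n$-flow, and let
$r_n\colon X_{n+1}\to X_n$ be a $G_n$-map. Then $X=\varprojlim (X_n,r_n)$ is a $G$-flow, and the projection $X\to X_n$ is a
$G_n$-map for every $n$.
\end{lemma}
\begin{proof}
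An inverse limit of non-empty compact spaces is non-empty and compact. For each $m$, we may identify $X$ with
$\varprojlim_{n\geq m}X_n$, on which $G_m$ acts coordinatewise. These actions are compatible as $m$ varies, so they define an
action of $G$ whose restriction to each $G_m\times X$ is continuous. Since $X$ is compact, the product of the quotient map
$\coprod_m G_m\to G$ with the identity of $X$ is a quotient map. Thus the action of $G$ is continuous.
\end{proof}

\subsection{Actions of compact Lie groups}

Let $G$ be a compact Lie group. We will use the following classical facts.
\begin{enumerate}
\item[(F1)] A closed smooth $G$-manifold is a finite $G$-CW complex, with cells of the form $G/K\times D^m$; see \cite{Il}.
In particular, it has finitely many orbit types.
\item[(F2)] A point $y$ of a compact $G$-space has an invariant open neighborhood which admits a $G$-map to $G/G_y$; see
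Theorem II.5.4 in \cite{Br}.
\item[(F3)] If $H$ and $K$ are closed subgroups of $G$, then $(G/H)^K$ consists of finitely many $W(K)$-orbits; see
Corollary II.5.7 in \cite{Br}.
\item[(F4)] There is $J$ such that every finite subgroup of $G$ has an abelian normal subgroup of index at most $J$. This is
Jordan's theorem.
\end{enumerate}

\begin{lemma}\label{lem:sphere}
Let $G$ be a compact Lie group and let $Y$ be a $G$-flow with $Y^G=\emptyset$. Then there are a representation $V$ with
$V^G=0$ and a $G$-map $Y\to S(V)$.
\end{lemma}
\begin{proof}
Let $y\in Y$. Since $G_y\neq G$, the Peter--Weyl theorem provides a non-trivial irreducible representation $V_y$ with a
non-zero $G_y$-fixed vector $v$. Extend the map $gy\mapsto gv$ from the orbit of $y$ to all of $Y$ by Tietze's theorem, and
average over $G$. This gives a $G$-map $Y\to V_y$ which does not vanish at $y$. By compactness, finitely many of these maps have
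no common zero. Take their direct sum and normalize it.
\end{proof}

\subsection{Degrees and equivariant $K$-theory}

The next lemma is a special case of well-known congruences for equivariant maps; compare \cite{AT} and Chapter II of \cite{tD}.

\begin{lemma}\label{lem:degree}
Let $W$ be a compact Lie group, let $U$ be a non-zero representation of $W$, and let $f\colon S(U)\to S(U)$ be a $W$-map.
Assume that for every $w\in W\setminus\{1\}$, the sphere $S(U)^w$ is non-empty and $f$ restricts to a self-map of it of degree zero.
\begin{enumerate}
\item If $W$ is finite, then $|W|$ divides $\deg(f)$.
\item If $W$ is infinite, then $\deg(f)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $f$ radially to $F\colon S^U\to S^U$. By the Thom isomorphism (see \cite{Se}), the module $\widetilde K_W(S^U)$ is free
over the representation ring $R(W)$, with generator the Bott class $b_U$. Define $z\in R(W)$ by $F^*b_U=z\,b_U$, and regard $z$
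as a continuous function on $W$.

Fix $w\in W$, let $C$ be the closed subgroup it generates, and write $U=U^C\oplus U'$. The restriction of $b_U$ to
$\widetilde K_C(S^{U^C})$ is $e\,b_{U^C}$, where $e\in R(C)$ is the Euler class of $U'$. Moreover, $F$ acts on this group as
multiplication by the degree of $f$ on $S(U)^w$. Hence
\[z|_C\cdot e=\deg\big(f|_{S(U)^w}\big)\cdot e\]
in $R(C)$. Up to complex conjugation, $e(w)$ is $\det(1-w|_{U'})$, which is not zero. We conclude that $z(1)=\deg(f)$, and that
$z(w)=0$ for $w\neq 1$.

If $W$ is finite, then $|W|^{-1}\sum_{w}z(w)=\deg(f)/|W|$ is the multiplicity of the trivial representation in $z$, so it
is an integer. If $W$ is infinite, then $1$ is not isolated in $W$, and $z(1)=0$ by continuity.
\end{proof}

\section{Rokhlin towers with solvable stabilizers}

By Theorem 4.2 in \cite{Ga}, a free action of a compact Lie group $G$ on a compact space $Y$ gives rise to finitely many
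equivariant completely positive contractive order zero maps $C(G)\to C(Y)$ whose values at the unit add up to $1$. We relax this as follows.

\begin{df}\label{df:dim}
Let $G$ be a compact Lie group and let $Y$ be a $G$-flow. We say that $Y$ has \emph{solvable Rokhlin dimension at most $d$} if there
are closed solvable subgroups $K_0,\ldots,K_d$ of $G$, and equivariant completely positive contractive order zero maps
\[\varphi_j\colon C(G/K_j)\to C(Y), \qquad j=0,\ldots,d,\]
with $\sum_{j=0}^d\varphi_j(1)=1$.
\end{df}

Geometrically, a tower $\varphi_j$ consists of an invariant open set $U_j\subseteq Y$, a $G$-map $u_j\colon U_j\to G/K_j$, and an
invariant function $\lambda_j\colon Y\to[0,1]$ vanishing off $U_j$. The associated map is $\varphi_j(a)=\lambda_j\cdot(a\circ u_j)$.
By (F2), every flow with solvable stabilizers has finite solvable Rokhlin dimension. Our goal is a bound which does not depend on the flow.

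\subsection{Simple groups}

In this subsection, $G$ is a \emph{simple} group. By this we mean either a finite non-abelian simple group, or a connected compact
Lie group with simple Lie algebra and trivial center. Such a group has no non-trivial abelian quotients. Consequently:
\begin{equation}\label{eq:perfect}
\text{if $H\lhd K$ are closed subgroups, $K/H$ is abelian and $H\neq G$, then $K\neq G$.}
\end{equation}

\begin{lemma}\label{lem:V}
There is a representation $V$ of $G$ such that $V^G=0$, and $V^K\neq 0$ for every proper closed subgroup $K$.
\end{lemma}
\begin{proof}
If $G$ is finite, take the orthogonal complement of the constants in $\ell^2(G)$.

Assume that $G$ is connected. For an irreducible representation $E$, let $E^\natural$ be the space of traceless operators on $E$,
with the conjugation action. By Schur's lemma, $E^\natural$ has a non-zero $K$-fixed vector precisely when $E$ is reducible under $K$.

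Let $E_1$ be the complexified adjoint representation, which is irreducible. If $K$ is proper and has positive dimension, then its
complexified Lie algebra is a non-zero proper $K$-invariant subspace of $E_1$. Let $J$ be as in (F4), and use Weyl's dimension
formula to find an irreducible representation $E_2$ with $\dim(E_2)>J$. If $K$ is finite, then its irreducible representations have
dimension at most $J$, so $E_2$ is reducible under $K$. Thus $V=E_1^\natural\oplus E_2^\natural$ is as required.
\end{proof}

\begin{prop}\label{prop:zero}
Let $V$ be as in Lemma \ref{lem:V}, and set $\Sigma=S(V)$. There is a $G$-map $f\colon\Sigma\to\Sigma$ whose restriction
$f^K\colon\Sigma^K\to\Sigma^K$ has degree zero for every proper closed subgroup $K$.
\end{prop}
\begin{proof}
Fix a finite $G$-CW structure on $\Sigma$. Let $H_1,\ldots,H_r$ represent the conjugacy classes of stabilizers, numbered so that $j<i$
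whenever $H_i$ is properly contained in a conjugate of $H_j$. Let $\Sigma_i$ be the set of points whose stabilizer is conjugate to one
of $H_1,\ldots,H_i$. Then $\Sigma_i=\bigcup_{j\leq i}G\cdot\Sigma^{H_j}$ is a subcomplex, with $\Sigma_0=\emptyset$ and $\Sigma_r=\Sigma$.
We construct $f$ on $\Sigma_i$ by induction, subject to the condition
\begin{equation}\tag{$\ast_i$}
\deg(f^K)=0 \ \text{ for every closed subgroup $K$ with } \emptyset\neq\Sigma^K\subseteq\Sigma_i.
\end{equation}
Condition $(\ast_r)$ is the statement.

We first record an observation. Let $K$ be a proper closed subgroup, and let $w\in W(K)\setminus\{1\}$. Denote by $K_w$ the preimage in
$N(K)$ of the closed subgroup generated by $w$. Then $K_w$ strictly contains $K$, and it is a proper subgroup by \eqref{eq:perfect}. Hence
\begin{equation}\label{eq:Kw}
(\Sigma^K)^w=\Sigma^{K_w}\neq\emptyset.
\end{equation}

Suppose now that $f$ is defined on $\Sigma_{i-1}$ and satisfies $(\ast_{i-1})$. Put $H=H_i$, and let $n\geq 1$ be the dimension of the
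sphere $\Sigma^H$.

\emph{Step 1: extension.} The complex $\Sigma_i$ is obtained from $\Sigma_{i-1}$ by attaching cells $G/H\times D^m$. The interior of
$\{eH\}\times D^m$ maps injectively into $\Sigma^H$, so $m\leq n$. Extending $f$ over such a cell amounts to extending a map
$S^{m-1}\to\Sigma^H$ over $D^m$. This is possible because $m-1<n$. Thus $f$ extends to a $G$-map $\Sigma_i\to\Sigma$.

\emph{Step 2: if $W(H)$ is finite, then the extension can be chosen with $\deg(f^H)=0$.} Let $w\in W(H)\setminus\{1\}$. The stabilizer of
any point of $\Sigma^{H_w}$ strictly contains $H$, so $\Sigma^{H_w}\subseteq\Sigma_{i-1}$. By \eqref{eq:Kw}, condition $(\ast_{i-1})$ and part (1) of
Lemma \ref{lem:degree}, we have $\deg(f^H)=k|W(H)|$ for some $k\in\Z$.

The set $\Sigma^H\setminus\Sigma_{i-1}$ is non-empty and open in $\Sigma^H$. It is the union of the finitely many sets
$W(H)\times\mathrm{int}(D^m)$ coming from the cells of Step 1, so one of these cells has $m=n$. No other cell of $\Sigma_i\setminus\Sigma_{i-1}$ is
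attached to its interior. Change $f$ on the interior of $\{eH\}\times D^n$ by adding to it a map $S^n\to\Sigma^H$ of degree $-k$, and
extend this change equivariantly to the whole cell. The group $W(H)$ acts complex linearly on $V^H$, so it preserves the orientation of $\Sigma^H$.
Therefore each of the $|W(H)|$ translates of the disk changes $\deg(f^H)$ by $-k$, and the new degree is zero.

\emph{Step 3: condition $(\ast_i)$ holds.} Let $K$ satisfy $\emptyset\neq\Sigma^K\subseteq\Sigma_i$. We argue by induction on $\dim(V^K)$.
Enlarging $K$ without changing $V^K$, we may assume that $K$ is the pointwise stabilizer of $V^K$. Then $V^L$ is a proper subspace of $V^K$
for every closed subgroup $L$ strictly containing $K$.

Suppose that $W(K)$ is infinite. For $w\in W(K)\setminus\{1\}$, the sphere in \eqref{eq:Kw} lies in $\Sigma_i$ and has smaller dimension than $\Sigma^K$,
so $f$ has degree zero on it. Part (2) of Lemma \ref{lem:degree} gives $\deg(f^K)=0$.

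Suppose that $W(K)$ is finite. By (F3), each set $(G/H_j)^K$ is finite, so only finitely many stabilizers of points of $\Sigma$ contain $K$.
A complex vector space is not a finite union of proper subspaces. Hence some point of $\Sigma^K$ has stabilizer exactly $K$, and $K$ is conjugate
to $H_j$ for some $j\leq i$. If $j<i$, then $\deg(f^K)=0$ by $(\ast_{i-1})$. If $j=i$, the same holds by Step 2.
\end{proof}

\begin{cor}\label{cor:simple}
Let $V$ be as in Lemma \ref{lem:V}. Then every $G$-flow without fixed points admits a $G$-map to $S(V)$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:sphere} and (F1), it suffices to treat a finite $G$-CW complex $Y$ with $Y^G=\emptyset$. We use induction on the number of cells.
Suppose that $Y$ is obtained from $Y'$ by attaching a cell $G/K\times D^m$, and that $h\colon Y'\to S(V)$ is a $G$-map. The subgroup $K$ is proper,
so $S(V)^K$ is a non-empty sphere. This settles the case $m=0$.

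If $m\geq 1$, the attaching map followed by $h$ gives a map $S^{m-1}\to S(V)^K$. Let $f$ be as in Proposition \ref{prop:zero}. Since $f^K$ has
degree zero, it is null-homotopic. Therefore $f\circ h$ extends over the cell.
\end{proof}

\subsection{A uniform bound on the number of towers}

\begin{lemma}\label{lem:Z}
Let $G$ be a compact Lie group which is not solvable. There is a $G$-flow $Z$ with $Z^G=\emptyset$, such that every $G$-flow with solvable
stabilizers admits a $G$-map to $Z$.
\end{lemma}
\begin{proof}
We claim that some open subgroup $L$ of $G$ admits a surjective homomorphism $q\colon L\to Q$ onto a simple group. If $G^0$ is not abelian, take
$L=G^0$, since the quotient of $G^0$ by its center is a non-empty product of connected simple groups. If $G^0$ is abelian, then the finite group
$G/G^0$ is not solvable, and we take for $Q$ one of its non-abelian composition factors.

Let $V$ be the representation of $Q$ given by Lemma \ref{lem:V}, and set
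\[Z=\{\zeta\colon G\to S(V)\ \colon\ \zeta(\ell g)=q(\ell)\zeta(g)\text{ for all }\ell\in L,\ g\in G\},\]
with the uniform topology and the action $(g'\zeta)(g)=\zeta(gg')$. Evaluation at coset representatives identifies $Z$ with $S(V)^{[G:L]}$, so $Z$
is a $G$-flow. A fixed point would be a constant function whose value is fixed by $Q$. Thus $Z^G=\emptyset$.

Let $Y$ be a $G$-flow with solvable stabilizers. The stabilizers of the $Q$-flow $Y/\ker(q)$ are the groups $q(L_y)$. They are solvable, and hence
proper. Corollary \ref{cor:simple} yields a map $\psi\colon Y\to S(V)$ with $\psi(\ell y)=q(\ell)\psi(y)$ for $\ell\in L$ and $y\in Y$. Sending $y$ to the
function $g\mapsto\psi(gy)$ defines a $G$-map $Y\to Z$.
\end{proof}

The proof of the next theorem refines each tower by a system of towers for its stabilizer. It is modeled on the way in which two systems of towers
are composed in the proof of Theorem 3.10 in \cite{Ga}.

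\begin{thm}\label{thm:universal}
Let $G$ be a compact Lie group. There is a metrizable $G$-flow $X_G$ with solvable stabilizers, such that every $G$-flow with solvable stabilizers
admits a $G$-map to $X_G$.
\end{thm}
\begin{proof}
A proper closed subgroup of $G$ has either smaller dimension, or the same dimension and fewer components. We may therefore assume that the theorem
holds for all proper closed subgroups. If $G$ is solvable, let $X_G$ be a point.

Otherwise, let $Z$ be as in Lemma \ref{lem:Z}. By (F2) and compactness, there are an invariant open cover $U_1,\ldots,U_s$ of $Z$, proper closed
subgroups $K_1,\ldots,K_s$, and $G$-maps $u_i\colon U_i\to G/K_i$. Choose a partition of unity $\lambda_1,\ldots,\lambda_s$ consisting of invariant functions,
such that the closed support of $\lambda_i$ is contained in $U_i$. Define $X_G$ to be the join
\[X_G=(G\times_{K_1}X_{K_1})\ast\cdots\ast(G\times_{K_s}X_{K_s}),\]
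with the diagonal action. This is a metrizable $G$-flow. The stabilizer of a point $\sum_i t_ix_i$ is contained in the stabilizer of $x_i$ whenever
$t_i>0$. The latter is conjugate to the stabilizer in $K_i$ of a point of $X_{K_i}$, so it is solvable.

Let $Y$ be a $G$-flow with solvable stabilizers, and choose a $G$-map $h\colon Y\to Z$. For each $i$, set
\[Y_i=h^{-1}(\mathrm{supp}(\lambda_i)) \quad\text{and}\quad F_i=\{y\in Y_i\colon u_i(h(y))=eK_i\}.\]
The canonical map $G\times_{K_i}F_i\to Y_i$ is a continuous bijection of compact spaces, and thus an equivariant homeomorphism. If $F_i$ is not empty,
it is a $K_i$-flow with solvable stabilizers, so it admits a $K_i$-map to $X_{K_i}$. In either case we obtain a $G$-map
\[\theta_i\colon Y_i\to G\times_{K_i}X_{K_i}.\]
The formula $\theta(y)=\sum_{i}\lambda_i(h(y))\,\theta_i(y)$, in which terms with coefficient zero are omitted, defines a $G$-map $\theta\colon Y\to X_G$.
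\end{proof}

\begin{cor}\label{cor:uniform}
For every compact Lie group $G$ there is an integer $d(G)$ such that all $G$-flows with solvable stabilizers have solvable Rokhlin dimension at most $d(G)$.
\end{cor}
\begin{proof}
Choose a finite system of towers for $X_G$ using (F2), and pull it back along the maps given by Theorem \ref{thm:universal}.
\end{proof}

The analogous statement fails for free actions, and also for actions with abelian or nilpotent stabilizers.

\begin{eg}\label{eg:sharp}
Let $H\lhd K$ be closed subgroups of a compact Lie group $G$ with $K/H\cong\Z_p$, for a prime $p$. For $m\geq 1$, let $K$ act on $S^{2m-1}$ through the
standard free action of $\Z_p$. All stabilizers of $Y_m=G\times_KS^{2m-1}$ are conjugate to $H$.

Suppose that a $G$-flow $X$ receives $G$-maps from all the spaces $Y_m$. Then $X^K\neq\emptyset$. Indeed, otherwise $X^H$ would be a free $\Z_p$-flow.
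By Lemma \ref{lem:sphere}, we would get $\Z_p$-maps from all the spheres $S^{2m-1}$ to a single free $\Z_p$-sphere, contrary to the Borsuk--Ulam theorem.

Thus, if Theorem \ref{thm:universal} holds for some non-empty family of closed subgroups in place of the solvable ones, and if this family is closed under
conjugation and under passing to closed subgroups, then it contains all finite solvable subgroups of $G$.
\end{eg}

\subsection{General compact groups}

Call a compact group \emph{prosolvable} if its image in each of its representations is solvable. Let $G$ be a compact group. By the Peter--Weyl theorem,
there is a downward directed family $\mathcal N$ of closed normal subgroups with trivial intersection, such that $G/N$ is a Lie group for all
$N\in\mathcal N$. If $G$ is metrizable, we take $\mathcal N$ countable.

A closed subgroup $K$ of $G$ is prosolvable if and only if $KN/N$ is solvable for all $N\in\mathcal N$. Indeed, $G/N$ has a faithful representation, and
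conversely every representation of $K$ is trivial on some $K\cap N$, because unitary groups have no small subgroups. In particular, closed subgroups of
prosolvable groups are prosolvable.

\begin{thm}\label{thm:compact}
Let $G$ be a compact group. There is a $G$-flow $X_G$ with prosolvable stabilizers, such that every $G$-flow with prosolvable stabilizers admits a $G$-map
to $X_G$. If $G$ is metrizable, then $X_G$ can be chosen metrizable.
\end{thm}
\begin{proof}
Set $X_G=\prod_{N\in\mathcal N}X_{G/N}$, where the factors are given by Theorem \ref{thm:universal}. The image in $G/N$ of the stabilizer of a point fixes
its $N$-th coordinate, so it is solvable. Hence all stabilizers are prosolvable.

If $Y$ is a $G$-flow with prosolvable stabilizers, then the $G/N$-flow $Y/N$ has the solvable stabilizers $G_yN/N$. We get $G$-maps $Y\to Y/N\to X_{G/N}$, which
together form a $G$-map $Y\to X_G$.
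\end{proof}

\section{Fixed points for direct limits}

We now restrict the universal flows along an increasing sequence of compact groups.

\begin{thm}\label{thm:flow}
Let $G=\bigcup_nG_n$ be a direct limit of compact groups. There is a $G$-flow $X$ such that $G_x\cap G_n$ is prosolvable for all $x\in X$ and all $n$. If the
groups $G_n$ are metrizable, then $X$ can be chosen metrizable.
\end{thm}
\begin{proof}
Let $X_n=X_{G_n}$ be the flow given by Theorem \ref{thm:compact}. Regard $X_{n+1}$ as a $G_n$-flow. Its stabilizers are closed subgroups of prosolvable groups,
so there is a $G_n$-map $r_n\colon X_{n+1}\to X_n$. Let $X$ be the $G$-flow obtained from Lemma \ref{lem:limit}. For $x=(x_n)_n\in X$, the closed subgroup
$G_x\cap G_n$ fixes $x_n$, and is therefore prosolvable.
\end{proof}

The following answers Question 19 in \cite{Pe}.

\begin{cor}\label{cor:SU}
Each of the groups $\SU(\I)$, $\SO(\I)$ and $\Sp(\I)$ has a metrizable flow in which no non-solvable compact subgroup has a fixed point. In particular, none of
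them is extremely amenable.
\end{cor}
\begin{proof}
Every compact subgroup lies in one of the compact Lie groups of the defining sequence, and a prosolvable compact Lie group is solvable. Apply
Theorem \ref{thm:flow}.
\end{proof}

Theorem \ref{thm:flow} says nothing when all the groups $G_n$ are prosolvable. In that case a simpler construction is available. It uses a single tower at each
stage, as in Proposition 3.11 of \cite{Ga}.

\begin{thm}\label{thm:notEA}
A non-trivial direct limit of a sequence of compact groups is not extremely amenable.
\end{thm}
\begin{proof}
Write $G=\bigcup_nG_n$. If some $G_n$ is not prosolvable, then it has no fixed point in the flow of Theorem \ref{thm:flow}. Assume then that every $G_n$ is
prosolvable. A connected solvable compact Lie group is a torus, so each $G_n^0$ is abelian. The groups $G_n^0$ increase with $n$, and their union is an
abelian normal subgroup of $G$. Its closure $B$ is also abelian and normal.

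\emph{Case 1: $B=G$.} Choose $n$ with $G_n\neq\{1\}$, and a non-trivial character of $G_n$. Extend it successively to $G_{n+1},G_{n+2},\ldots$, using Pontryagin
duality. The result is a non-trivial continuous character of $G$, through which $G$ acts on the circle without fixed points.

\emph{Case 2: $B\neq G$.} Set $Q_n=G_n/(B\cap G_n)$. This group is a quotient of $G_n/G_n^0$, so it is profinite. The inclusion of $G_n$ in $G_{n+1}$ identifies $Q_n$
with a closed subgroup of $Q_{n+1}$. The projection of $Q_{n+1}$ onto the space of cosets $Q_nq$ has a continuous section $\sigma$; see Proposition 1 in Chapter I
of \cite{Ser}. Then
\[r_n(q)=q\,\sigma(Q_nq)^{-1}\]
defines a map $r_n\colon Q_{n+1}\to Q_n$ which is equivariant for left translation by $G_n$. Lemma \ref{lem:limit} gives a $G$-flow $X$ with $G_n$-maps $X\to Q_n$.
Since $B\neq G$, some $Q_n$ is non-trivial. For this $n$, the group $G_n$ has no fixed point in $Q_n$, and hence none in $X$.
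\end{proof}

\subsection{Subgroups which always have fixed points}

We show next that the flows of Corollary \ref{cor:SU} cannot be made free. Let $p$ be a prime. A compact Lie group $P$ is \emph{$p$-toral} if $P^0$ is a torus and
$P/P^0$ is a $p$-group.

We need two theorems from homotopy theory. In applying them, we replace spaces by their singular complexes. We write $Y^\wedge_p$ for the Bousfield--Kan
$\F_p$-completion \cite{BK}, which is functorial and takes values in Kan complexes. For an action of a finite group $\pi$, we write $Y^{h\pi}=\map(E\pi,Y)^\pi$ for the
homotopy fixed points. The first theorem is the generalized Sullivan conjecture.

\begin{thm}\label{thm:sullivan}
(Carlsson \cite{Ca}; see also Lannes \cite{La}.) Let $\pi$ be a finite $p$-group and let $Y$ be a finite $\pi$-CW complex. Then the natural map
$(Y^\pi)^\wedge_p\to(Y^\wedge_p)^{h\pi}$ is a weak equivalence.
\end{thm}

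The second one builds on Miller's theorem \cite{Mi}.

\begin{thm}\label{thm:mcgibbon}
(McGibbon \cite{Mc}.) Let $E$ be a connected infinite loop space whose fundamental group is a torsion group, and let $Y$ be a simply connected finite complex. Then
the space of pointed maps $E\to Y^\wedge_p$ is weakly contractible.
\end{thm}

\begin{thm}\label{thm:ptoral}
Let $G$ be one of $\SU(\I)$, $\SO(\I)$ and $\Sp(\I)$, and let $P$ be a $p$-toral subgroup of $G$. Then $P$ has a fixed point in every $G$-flow.
\end{thm}
\begin{proof}
Suppose that $X$ is a $G$-flow with $X^P=\emptyset$. By Lemma \ref{lem:sphere}, there are a representation $V$ of $P$ with $V^P=0$ and a $P$-map $X\to S(V)$. Composing
with an orbit map $G\to X$, we obtain a $P$-map
\[h\colon G\to S(V),\]
where $P$ acts on $G$ by left translation.

We first replace $P$ by a finite group. Put $T=P^0$, write $|P/T|=p^a$, and let $T[k]$ be the $k$-torsion subgroup of $T$. The class of the extension $P$ in
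$H^2(P/T;T)$ is annihilated by $p^a$. As $T$ is divisible, this class comes from $H^2(P/T;T[p^a])$. Hence there is a subgroup $R\subseteq P$ with $RT=P$ and
$R\cap T=T[p^a]$. The groups $R\cdot T[p^b]$, for $b\geq a$, are finite $p$-groups, and they increase to a dense subgroup of $P$. Their fixed subspaces in $V$ decrease to
$V^P=0$, so one of them, say $\pi$, satisfies $V^\pi=0$.

Set $Y=S^V$. This is a simply connected finite $\pi$-CW complex, and $Y^\pi=\{0,\I\}$. The formula
\[(g,t)\longmapsto\frac{t}{1-t}\,h(g),\qquad g\in G,\ t\in[0,1],\]
defines a $\pi$-equivariant homotopy between the constant maps $G\to Y$ with values $0$ and $\I$. Give $\map(G,Y^\wedge_p)$ the conjugation action of $\pi$. The two
constant maps lie in the same component of the fixed point set of this action, and hence in the same component of $\map(G,Y^\wedge_p)^{h\pi}$.

By Bott periodicity, $G$ is weakly equivalent to a connected infinite loop space. Its fundamental group is trivial or $\Z_2$. Theorem \ref{thm:mcgibbon} shows that
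evaluation at the unit is a weak equivalence $\map(G,Y^\wedge_p)\to Y^\wedge_p$. The same is then true of its section, the inclusion of the constant maps. This inclusion is
$\pi$-equivariant, so it induces a weak equivalence
\[(Y^\wedge_p)^{h\pi}\longrightarrow\map(G,Y^\wedge_p)^{h\pi}.\]
It follows that $0$ and $\I$ lie in the same component of $(Y^\wedge_p)^{h\pi}$. On the other hand, Theorem \ref{thm:sullivan} says that they lie in different components.
This contradiction proves the theorem.
\end{proof}

The following answers Question 4 in \cite{Pe}.

\begin{cor}\label{cor:nofree}
Every element of $\SU(\I)$ has a fixed point in every $\SU(\I)$-flow. In particular, there is a $k_\omega$-group which does not act freely on any non-empty compact space.
\end{cor}
\begin{proof}
Each element lies in a maximal torus of some $\SU(n)$, and tori are $p$-toral.
\end{proof}

We end the section by collecting what has been shown for the classical groups.

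\begin{thm}\label{thm:summary}
Let $G$ be one of $\SU(\I)$, $\SO(\I)$ and $\Sp(\I)$, and let $K$ be a compact subgroup of $G$. Among the conditions
\begin{enumerate}
\item[$(a)$] $K$ is contained in a $p$-toral subgroup of $G$, for some prime $p$;
\item[$(b)$] $K$ has a fixed point in every $G$-flow;
\item[$(c)$] $K$ has a fixed point in every metrizable $G$-flow;
\item[$(d)$] $K$ is solvable;
\end{enumerate}
each implies the next. If $K$ is connected, then all four hold if and only if $K$ is a torus.
\end{thm}
\begin{proof}
The implication $(a)\Rightarrow(b)$ is Theorem \ref{thm:ptoral}, the implication $(b)\Rightarrow(c)$ is trivial, and $(c)\Rightarrow(d)$ is Corollary \ref{cor:SU}. A connected
solvable compact Lie group is a torus, and tori satisfy $(a)$.
\end{proof}

\section{Outlook and open problems}

For disconnected subgroups, Theorem \ref{thm:summary} leaves a gap between $(a)$ and $(d)$. Example \ref{eg:sharp} shows that it cannot be closed just by shrinking the family of
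stabilizers in Theorem \ref{thm:universal}. A small test case is the binary tetrahedral group, which is solvable but has no abelian normal subgroup of prime power index.

\begin{pbm}
Determine the compact subgroups of $\SU(\I)$ which have a fixed point in every $\SU(\I)$-flow.
\end{pbm}

Theorem \ref{thm:notEA} can be read as the part of Veech's theorem that survives for direct limits of compact groups. Our proof of Theorem \ref{thm:universal} makes essential use
of compactness, through slices and averaging.

\begin{qst}
Can a non-trivial direct limit of a sequence of locally compact groups, along closed embeddings, be extremely amenable?
\end{qst}

Finally, our flows are inverse limits of spaces built by obstruction theory, and we have no control over their size.

\begin{pbm}
Estimate the constants $d(\SU(n))$ of Corollary \ref{cor:uniform}, and give an explicit description of a non-trivial minimal flow of $\SU(\I)$.
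\end{pbm}

\end{document}
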